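\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Cohomological invariants of finite group schemes\\
in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\def\arrow{\rightarrow}
\DeclareMathOperator{\et}{et}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\crys}{crys}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\NormInv}{NormInv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
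\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

A cohomological invariant of an affine group scheme $G$ over a field $k$
attaches a cohomology class to each $G$-torsor over each extension field
$E$ of $k$, compatibly with extension of fields \cite{GMS}. When $k$ has
characteristic $p$ and the coefficients are $\Z/p^r$, the classes lie
in groups which Kato defined by means of differential forms. Only two
such groups occur in weight $n$: the Milnor $K$-group $K_n^M(E)/p^r$, and
$$H^{n+1,n}(E)=H^{n+1}_{\et}(E,\Z/p^r(n)).$$
The second describes cyclic extensions when $n=0$ and Brauer classes
when $n=1$. It is the harder of the two, because the corresponding
theory for schemes is not homotopy invariant.

Totaro computed the invariants with values in $H^{n+1,n}$, for $r=1$
and all $n$, of the symmetric groups, the group schemes
$(\Z/p)^a\times(\mu_p)^b$, and the orthogonal groups \cite{Totaro}.
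For a general finite group, his method requires $k$ to be perfect.
He suggested that, over an arbitrary field, the invariants of a finite
group might all come from its abelianization \cite[section 6]{Totaro}.

We prove this, for every finite group $G$, every field $k$
of characteristic $p$, and every $r$ (Theorem \ref{finite}):
$$\Inv^{n+1,n}_k(G)\cong H^{n+1,n}(k)\oplus \Hom(G,K_n^M(k)/p^r).$$
There is a similar formula for every finite \'etale group scheme
(Theorem \ref{etale}).

We also extend the calculation for $(\Z/p)^a\times(\mu_p)^b$ to all
commutative affine group schemes over an algebraically closed field
(Theorem \ref{comm} and Remark \ref{affine}). For a finite commutative
group scheme with Dieudonn\'e module $M$, the invariants of degree $n+1$
are the alternating $(n+1)$-linear forms $\lambda$ on $M$ which satisfy
the single relation
$$\lambda(u_0,Fu_1,\ldots,Fu_n)=\sigma\lambda(Vu_0,u_1,\ldots,u_n).$$

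Both calculations come from one general theorem. Whenever the identity
component of $G$ is unipotent, smooth or not, the invariants of $G$
over any field are exactly the \'etale motivic cohomology classes
of the stack $BG$ (Theorem \ref{unipotent}). The method also applies
to every smooth affine group over a perfect field. There the invariants
of degree $n+1\geq 4$ form the ordinary motivic cohomology group
$H^{n+2}(BG,\Z/p^r(n))$ (Theorem \ref{smooth}). In particular,
the $p$-primary invariants of degree 4 are the $p$-primary torsion
in the Chow group $CH^3BG$.

One might hope that the \'etale cohomology of $BG$ accounts for
the invariants of every finite group scheme. We show that this is false
in each positive characteristic (Theorem \ref{counter}). We have no closed
formula that covers all finite group schemes, and the formula in terms
of Dieudonn\'e modules needs a perfect base field.

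The earlier results for general $G$ concern low degrees. Degree 1 is in
\cite[section 12]{Totaro}. Lourdeaux studied degree 2 \cite{Lourdeaux},
and Di Lorenzo and Pirisi identified the invariants of degree 2
with the torsion in the Brauer group of $BG$, as part of a theory of mod $p^r$
invariants of stacks \cite{DP}. They also computed the invariants
of cyclic groups. Blinstein and Merkurjev related invariants of degree 3
to $CH^2BG$ \cite{BM, Merkurjev}, and our starting point is a version
of their argument in arbitrary weight. What makes it effective
in characteristic $p$ is that $\Z/p^r(n)$ is a single sheaf, up to shift.
So the difference between invariants and \'etale cohomology is measured
by just two Zariski cohomology groups, and those two groups are homotopy
invariant.

\tableofcontents

\section{Background on invariants and Chow groups}
\label{background}

Throughout, $k$ is a field of characteristic $p>0$. Group schemes other than
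abelian varieties are affine and of finite type over $k$, and torsors
are taken in the fppf topology. The coefficients are $\Z/p^r$, where
we allow $r=\infty$, meaning $\Q_p/\Z_p$. Let $\nu_n$ be the \'etale sheaf
$W_r\Omega^n_{\log}$ of absolute logarithmic de Rham-Witt forms
on smooth $k$-schemes \cite{Illusie}; for $r=\infty$, take the direct limit.
By Geisser and Levine, $\Z/p^r(n)\cong\nu_n[-n]$ \cite{GL}.

For a field $E$ over $k$ with separable closure $E_s$, write
$K_n(E)=K_n^M(E)\otimes\Z/p^r$. The Bloch-Gabber-Kato theorem
\cite[Corollary 2.8]{BK} gives that
$$H^0(E,\nu_n)=K_n(E),\qquad H^{n+1,n}(E)=H^1(E,\nu_n)=H^1(E,K_n(E_s)).$$
The group $K_n^M(E)$ has no $p$-torsion \cite{Izhboldin}, and $E$ has
$p$-cohomological dimension at most 1. It follows that $H^{n+1,n}(E)$
is divisible for $r=\infty$, and that its $p^r$-torsion subgroup
is the corresponding group with $\Z/p^r$ coefficients. The homomorphism
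\begin{equation}
\label{rational}
H^{n+1,n}(E)\oplus H^{n,n-1}(E)\arrow H^{n+1,n}(E(t)),\qquad
(c,e)\mapsto c+e\{t\},
\end{equation}
is injective. Indeed, this can be checked on the $p$-torsion,
where it is part of Izhboldin's description of the cohomology of $E(t)$
\cite[Theorem 2.4]{Totaro}. Groups of negative weight are understood
to be zero.

Write $\Inv^{n+1,n}_k(G)$ for the group of natural transformations
$H^1(E,G)\arrow H^{n+1,n}(E)$ on fields $E$ over $k$. It is the direct sum
of the constants $H^{n+1,n}(k)$ and the subgroup $\NormInv^{n+1,n}_k(G)$
of invariants that vanish on the trivial torsor.

We use Rost's Chow groups with coefficients \cite{Rost}. For a variety $X$,
the group $A^i(X,K_n)$ is the cohomology of the Gersten complex at the term
$\oplus_{x\in X^{(i)}}K_{n-i}(k(x))$. These groups have flat pullbacks
and proper pushforwards, and $\pi_*\pi^*$ is multiplication by the degree
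if $\pi$ is finite and flat. Pullback along an affine bundle
is an isomorphism. Removing a closed subset of codimension at least $i+2$
does not change $A^i$. The same holds with coefficients in $K_n^M\otimes C$
for any abelian group $C$, and $A^i(X,K_i^M)=CH^iX$.

Let $\H$ be the Zariski sheaf associated to $H^1_{\et}(-,\nu_n)$.
For $X$ smooth and connected over $k$, the Gersten conjecture
for $\nu_n$ gives that
$$H^i_{\Zar}(X,\nu_n)\cong A^i(X,K_n),$$
and that $\H$ is a subsheaf of the constant sheaf $H^{n+1,n}(k(X))$.
This is due to Gros and Suwa when $k$ is perfect \cite{GS}; for general $k$,
see \cite{Shiho} and \cite[Appendix A]{BM}.

Given $G$, choose an embedding $G\subset GL(m)$ and an integer $m'\geq m+4$.
Let $U$ be the variety of $m\times m'$ matrices of rank $m$. Its complement
in the space of all matrices has codimension at least 5. The group $G$
acts freely on $U$ on the left, and $GL(m')$ acts transitively on the right.
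So $U/G$ is a homogeneous space for $GL(m')$, and it is smooth even if $G$
is not. For $i\leq 3$, put
$$A^i(BG,K_n)=A^i(U/G,K_n).$$
This is independent of the choices \cite{TotaroChow, Guillot}. Finally, let
$X_j=U^{j+1}/G$ for $j\geq 0$. These varieties form a simplicial scheme
$X_{\bullet}$.

The next result is due to Blinstein and Merkurjev \cite[Theorem A]{BM}.
We include a proof, since we want to allow both finite base fields
and non-smooth group schemes.

\begin{proposition}
\label{bm}
Evaluation at the generic point of $X_0=U/G$ identifies
$\Inv_k^{n+1,n}(G)$ with the equalizer of the two pullbacks
$H^0(X_0,\H)\arrow H^0(X_1,\H)$.
\end{proposition}

\begin{proof}
By Hilbert's Theorem 90, every $G$-torsor $\xi$ over a field $E$ is the fiber
of $U\arrow X_0$ at some point $x\in X_0(E)$. Let $g$ be the generic point
of $GL(m')$ over $E$. The point $xg$ dominates $X_0$, and its fiber
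is the extension of $\xi$ to the purely transcendental field $E(GL(m'))$.
By (\ref{rational}), an invariant which vanishes at the generic point of $X_0$
therefore vanishes on $\xi$. So evaluation is injective.

Let $\alpha$ be the generic value of an invariant. There is a largest
open subset of $X_0$ on which $\alpha$ is a section of $\H$. It is nonempty,
and it is preserved by $GL(m',k)$, because that group acts on the torsor
$U\arrow X_0$. If $k$ is infinite, then $GL(m',k)$ is Zariski dense
in $GL(m')$, and so this open subset is all of $X_0$. If $k$ is finite, apply
the same argument over the union of the extensions of $k$ of degree prime
to $p$. Then $\alpha$ becomes a global section of $\H$ over one such finite
extension, and corestriction shows that $\alpha\in H^0(X_0,\H)$. The two
pullbacks of $\alpha$ to $X_1$ agree at the generic point, where the two
pullbacks of the torsor are isomorphic. So they are equal.

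Conversely, let $\alpha$ be in the equalizer. Two $E$-points of $X_0$
with isomorphic fibers are the two images of an $E$-point of $X_1$.
Hence $\xi\mapsto x^*\alpha$ is a well-defined invariant, with generic value
$\alpha$.
\end{proof}

\section{Invariants and the cohomology of $BG$}

In this section, we compare invariants with the \'etale cohomology
of the classifying stack. The two agree when the identity
component of $G$ is unipotent.

The algebraic stack $BG$ is smooth over $k$, for every $G$. Write
$H^i(BG,\nu_n)=H^{n+i}_{\et}(BG,\Z/p^r(n))$ for its cohomology
in the lisse-\'etale topology. If $Z_0\arrow BG$ is a smooth surjection
from a scheme, with \v{C}ech nerve $Z_{\bullet}$, then this
is the \'etale cohomology of $Z_{\bullet}$. So there is a spectral sequence
\begin{equation}
\label{descent}
E_1^{ij}=H^j_{\et}(Z_i,\nu_n)\Rightarrow H^{i+j}(BG,\nu_n).
\end{equation}
A class in $H^1(BG,\nu_n)$ gives an invariant of $G$, by pulling back along
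the morphisms $\Spec E\arrow BG$.

\begin{proposition}
\label{sequence}
For every $G$, there is an exact sequence
\begin{multline*}
0\arrow A^1(BG,K_n)\arrow H^1(BG,\nu_n)\arrow \Inv_k^{n+1,n}(G)\\
\xrightarrow{\ \theta\ } A^2(BG,K_n)\arrow H^2(BG,\nu_n).
\end{multline*}
It is compatible with restriction to subgroup schemes of $G$.
\end{proposition}

\begin{proof}
The simplicial scheme $X_{\bullet}$ is the \v{C}ech nerve of the smooth
surjection $U/G\arrow BG$. The Leray spectral sequence from the \'etale
to the Zariski topology of $X_{\bullet}$ gives an exact sequence
\begin{multline*}
0\arrow H^1_{\Zar}(X_{\bullet},\nu_n)\arrow H^1(BG,\nu_n)\arrow
H^0_{\Zar}(X_{\bullet},\H)\\
\arrow H^2_{\Zar}(X_{\bullet},\nu_n)\arrow H^2(BG,\nu_n).
\end{multline*}
The third group is $\Inv_k^{n+1,n}(G)$, by Proposition \ref{bm}.
Each face map exhibits $X_{j+1}$ as an open subset of a vector bundle
over $X_j$, with complement of codimension at least 5. So, for $i\leq 2$,
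all coface maps of the cosimplicial group $A^i(X_{\bullet},K_n)$
are isomorphisms, and this cosimplicial group is constant. It follows that
$H^i_{\Zar}(X_{\bullet},\nu_n)=A^i(X_0,K_n)$ for $i\leq 2$.
For the last statement, use the same $U$ for $G$ and its subgroup.
\end{proof}

The following lemma is a form of Morel and Voevodsky's observation
that the classifying space of a finite $p$-group is $A^1$-contractible
in characteristic $p$ \cite[section 4.3]{MV}. The proof uses the classical fact
that homogeneous spaces of split unipotent groups are affine spaces.

\begin{lemma}
\label{acyclic}
If the identity component of $G$ is unipotent, then $A^i(BG,K_n)=0$
for $i=1,2$. If $G$ itself is unipotent, then also $A^0(BG,K_n)=K_n(k)$.
\end{lemma}

\begin{proof}
First suppose that $G$ is unipotent. Then $G$ is a subgroup scheme
of the group $S$ of upper unitriangular matrices of some size
\cite[chapter IV, section 2]{DG}. Choose normal subgroups
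$S=S_0\supset S_1\supset\cdots\supset S_l=1$ such that $S_j/S_{j+1}$
is isomorphic to $G_a$ and is central in $S/S_{j+1}$. Then $GS_{j+1}$
is normal in $GS_j$. The group $GS_j/GS_{j+1}$ is a quotient of $G_a$,
and hence is trivial or isomorphic to $G_a$. So each morphism
$$S/GS_{j+1}\arrow S/GS_j$$
is an isomorphism or a $G_a$-torsor. Thus $S/G$ is an iterated affine
bundle over $\Spec k$.

Now consider the two projections
$$U/G\longleftarrow (S\times U)/G\longrightarrow S/G.$$
The first is an $S$-torsor, and so it is an iterated affine bundle. The second
is an open subset of a vector bundle, with complement of codimension
at least 5. Therefore $A^i(BG,K_n)=A^i(S/G,K_n)=A^i(\Spec k,K_n)$
for $i\leq 2$.

In general, $\Gal(k_s/k)$ acts on the finite group $(G/G^0)(k_s)$ through
a finite quotient. Let $k'$ be the fixed field of a Sylow $p$-subgroup
of that quotient. The number of Sylow $p$-subgroups of $(G/G^0)(k_s)$
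is prime to $p$, and so one of them is preserved by $\Gal(k_s/k')$.
Its inverse image $P\subset G_{k'}$ is an extension of unipotent group schemes,
and hence is unipotent. The morphism $U_{k'}/P\arrow U/G$ is finite \'etale
of degree prime to $p$. So $A^i(BG,K_n)$ injects into $A^i(BP,K_n)$,
which is zero for $i=1,2$.
\end{proof}

Proposition \ref{sequence} and Lemma \ref{acyclic} together give:

\begin{theorem}
\label{unipotent}
Let $G$ be an affine group scheme of finite type over a field $k$
of characteristic $p$, with unipotent identity component. For all $n\geq 0$
and $1\leq r\leq\infty$, the homomorphism
$$H^{n+1}_{\et}(BG,\Z/p^r(n))\arrow\Inv_k^{n+1,n}(G)$$
is an isomorphism.
\end{theorem}

\section{Finite groups}

We now answer Totaro's question. Let $G$ be a finite group, and let
$\chi\colon G\arrow K_n(k)$ be a homomorphism. A $G$-torsor over a field
$E/k$ is given by a homomorphism $\Gal(E_s/E)\arrow G$, up to conjugacy.
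The composite
$$\Gal(E_s/E)\arrow G\xrightarrow{\ \chi\ } K_n(k)\arrow K_n(E_s)$$
is a 1-cocycle. Its class in $H^{n+1,n}(E)$ defines a normalized invariant
$u_{\chi}$ of $G$.

\begin{theorem}
\label{finite}
Let $G$ be a finite group and $k$ any field of characteristic $p$.
For all $n\geq 0$ and $1\leq r\leq\infty$, the map
$(c,\chi)\mapsto c+u_{\chi}$ is an isomorphism
$$H^{n+1,n}(k)\oplus\Hom(G,K_n(k))\arrow \Inv_k^{n+1,n}(G).$$
In particular, $G$ and its abelianization have the same invariants.
\end{theorem}

To spell this out for $r=1$, let $\chi_1,\ldots,\chi_m$ be a basis
of $\Hom(G,\Z/p)$. Then each invariant can be written uniquely as
$u(\xi)=c+\sum_i\chi_i(\xi)e_i$, with $c\in H^{n+1,n}(k)$ and
$e_i\in K_n^M(k)/p$. For the symmetric groups, this recovers
\cite[Theorems 6.1 and 6.2]{Totaro}. There is nothing to add in the other
bidegree: invariants of a smooth group with values in $K_n^M/p$ are constant
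\cite[Theorem 3.1]{Totaro}.

Theorem \ref{finite} is the case of trivial Galois action in the next
statement, because $K_n(k)$ is the Galois-invariant subgroup of $K_n(k_s)$.

\begin{theorem}
\label{etale}
Let $G$ be a finite \'etale group scheme over a field $k$
of characteristic $p$. Then
$$\NormInv_k^{n+1,n}(G)\cong\Hom_{\Gal(k_s/k)}(G(k_s),K_n(k_s)).$$
The invariant corresponding to $\chi$ is the map
$H^1(E,G)\arrow H^1(E,K_n(E_s))$ induced by $\chi$.
\end{theorem}

\begin{proof}
By Theorem \ref{unipotent}, the normalized invariants form the kernel
of $H^1(BG,\nu_n)\arrow H^1(k,\nu_n)$. The morphism $\Spec k\arrow BG$
is an \'etale covering, with \v{C}ech nerve $Z_i=G^i$. By (\ref{descent}),
the kernel is the cohomology of the complex
$$\nu_n(k)\arrow \nu_n(G)\arrow \nu_n(G\times G).$$
The first map is zero. An element of $\nu_n(G)$ is a Galois-equivariant
function $\chi\colon G(k_s)\arrow K_n(k_s)$, and it is killed by the second
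map exactly when it is a homomorphism. The $\nu_n$-torsor on $BG$ with
descent datum $\chi$ is the pushforward of the universal $G$-torsor
along $\chi$. Pulling back to $\Spec E$ gives the stated formula.
\end{proof}

\section{Invariants of $\mu_{p^s}$}

Here we extend Totaro's formula for products with $\mu_p$
\cite[Proposition 4.3]{Totaro} to all roots of unity of $p$-power order
and to all coefficients. We start from his result that, for $r=1$ and
any base field $E$, every normalized invariant of $\mu_p$ is
$t\mapsto e\{t\}$ for some $e\in H^{n,n-1}(E)$ \cite[Proposition 4.2]{Totaro}.

\begin{proposition}
\label{mu}
Let $H$ be an affine group scheme of finite type over a field $k$
of characteristic $p$, and let $q=p^s$. For $1\leq r\leq\infty$,
$$\Inv^{n+1,n}_k(\mu_q\times H)\cong \Inv_k^{n+1,n}(H)\oplus
\Inv_k^{n,n-1}(H)[q].$$
A pair $(v,w)$ corresponds to the invariant
$(t,\xi)\mapsto v(\xi)+w(\xi)\{t\}$, where $t\in E^*$ represents
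a $\mu_q$-torsor.
\end{proposition}

\begin{proof}
We claim that every normalized invariant $u$ of $\mu_q$, over any base field
$k$, has the form $u(t)=e\{t\}$ with $e\in H^{n,n-1}(k)$. By Proposition
\ref{bm}, every invariant has finite order, and so we can assume that $r$
is finite.

First let $r=1$. We use induction on $s$, the case $s=1$ being the result
just quoted. Let $s\geq 2$, and let $t\in E^*$ for a field $E/k$. The function
$x\mapsto u(x^{q/p}t)-u(t)$ is a normalized invariant of $\mu_p$ over $E$.
So there is an element $e_t\in H^{n,n-1}(E)$ with
$$u(x^{q/p}t)-u(t)=e_t\{x\}.$$
Take $x$ to be an indeterminate, put $y=x^p$, and apply corestriction
from $E(x)$ to $E(y)$. (It is induced by the norm on the Milnor $K$-groups
of the separable closures.) The left side comes from $E(y)$, because
$p$ divides $q/p$, and so its corestriction is zero. The right side
has corestriction $e_t\{y\}$. By (\ref{rational}), $e_t=0$. Thus $u$
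is an invariant of $\mu_{q/p}$, which completes the induction.

Next, use induction on $r$, treating all $q$ at once. The invariant
$p^{r-1}u$ is killed by $p$, and so it is $e'\{t\}$ with $pe'=0$.
By divisibility, $e'=p^{r-1}e$ for some $e$ killed by $p^r$.
Then $u(t)-e\{t\}$ is an invariant of $\mu_{q'}$, where $q'=\max(q,p^r)$,
and it is killed by $p^{r-1}$. The claim follows.

By (\ref{rational}), the element $e$ in the claim is unique, and $e\{t\}$
depends only on $t$ modulo $q$th powers if and only if $qe=0$. Now let $u$ be
an invariant of $\mu_q\times H$. For each $H$-torsor $\xi$ over a field $E$,
the claim over $E$ gives that $u(t,\xi)=v(\xi)+w(\xi)\{t\}$, with
$qw(\xi)=0$. Uniqueness implies that $v$ and $w$ commute with extension
of fields. Conversely, each pair $(v,w)$ with $qw=0$ defines an invariant.
\end{proof}

Together with Theorem \ref{etale}, this determines the invariants
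of the product of any finite \'etale group scheme with any finite
diagonalizable group scheme, over every field of characteristic $p$.

\section{Commutative group schemes}

In this section, we express the invariants of a finite commutative
group scheme in terms of its Dieudonn\'e module. Theorem \ref{unipotent}
allows us to compute with any smooth covering of $BG$, and we choose
a covering by an abelian variety. For the relation between Dieudonn\'e modules
and the crystalline cohomology of $BG$, compare Mondal \cite{Mondal}.

Let $k$ be perfect, with ring of Witt vectors $W$ and Frobenius automorphism
$\sigma$ of $W$. A Dieudonn\'e module is a finitely generated $W$-module
with a $\sigma$-linear operator $F$ and a $\sigma^{-1}$-linear operator $V$
such that $FV=VF=p$. For a finite commutative group scheme $G$ of $p$-power
order, let $D(G)$ be the contravariant Dieudonn\'e module, and put
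$$M(G)=\Hom_W(D(G),W[1/p]/W).$$
The operators on a dual module are defined by
$\langle Fx,u\rangle=\sigma\langle x,Vu\rangle$ and
$\langle x,Fu\rangle=\sigma\langle Vx,u\rangle$. Thus $M(\mu_{p^s})$
is $W/p^s$, with a generator $e$ such that $Fe=e$ and $Ve=pe$. The group scheme
$G$ is unipotent if and only if $V$ is nilpotent on $D(G)$.

For a Dieudonn\'e module $M$ and $n\geq 0$, let $\Phi_n(M)$ be the group
of $W$-linear maps $\lambda\colon \Lambda^{n+1}_W M\arrow W[1/p]/W$ such that
\begin{equation}
\label{relation}
\lambda(u_0,Fu_1,\ldots,Fu_n)=\sigma\lambda(Vu_0,u_1,\ldots,u_n)
\end{equation}
for all $u_0,\ldots,u_n\in M$. Put $\Phi_{-1}(M)=0$. Conventions for $D(G)$
differ by a Frobenius twist, which does not affect these groups
up to isomorphism.

\begin{theorem}
\label{comm}
Let $G$ be a finite commutative group scheme of $p$-power order over a perfect
field $k$ of characteristic $p$. Assume that $k$ is algebraically closed
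or that $G$ is unipotent. With $\Q_p/\Z_p$ coefficients, for every $n\geq 0$,
$$\NormInv_k^{n+1,n}(G)\cong \Phi_n(M(G)).$$
The invariants with $\Z/p^r$ coefficients correspond to the forms
killed by $p^r$.
\end{theorem}

We first need the analogous formula for an abelian variety $Z$. Write
$T(Z)=\Hom_W(H^1_{\crys}(Z/W),W)$. This Dieudonn\'e module is covariant
in $Z$.

\begin{lemma}
\label{abelian}
Let $Z$ be an abelian variety over an algebraically closed field
of characteristic $p$, and let $r=\infty$. There are isomorphisms,
natural in $Z$:
\begin{align*}
H^0(Z,\nu_n)&\cong \ker\big(1-\Lambda^nV\text{ on }
\Lambda^nH^1_{\crys}(Z/W)\otimes\Q_p/\Z_p\big),\\
H^1_{\et}(Z,\nu_n)&\cong \Phi_n(T(Z)).
\end{align*}
\end{lemma}

\begin{proof}
Write $L^j=H^j_{\crys}(Z/W)$. This is the $j$th exterior power of the free
module $L^1$, and the Frobenius $\varphi$ acts on it as $\Lambda^jF$.
Also, $H^j_{\dR}(Z)=L^j/p$, and the Hodge and conjugate spectral sequences
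of $Z$ degenerate \cite[section 2.5]{BBM}.

Let $W\Omega^{\bullet}=\N^0\supset\N^1\supset\cdots$ be the Nygaard filtration
of the de Rham-Witt complex. We use three of its properties
\cite[Lemmas 8.2 and 8.3, Proposition 8.4]{BMS}:

(a) $p^{-i}\varphi$ induces a quasi-isomorphism
$\N^i/\N^{i+1}\arrow\tau_{\leq i}\Omega^{\bullet}$;

(b) the projection $\N^i/p\N^{i-1}\arrow \Omega^{\geq i}$
is a quasi-isomorphism for $i\geq 1$;

(c) for each finite $s$, there is an exact triangle in the \'etale topology
$$W_s\Omega^n_{\log}[-n]\arrow \N^n/p^s\xrightarrow{\ p^{-n}\varphi-1\ }
W\Omega^{\bullet}/p^s.$$

By results of Mazur, Ogus, and Nygaard (see \cite{Nygaard}),
\begin{equation}
\label{nygaard}
H^j(Z,\N^i)=\{x\in L^j:\varphi(x)\in p^iL^j\}.
\end{equation}
We recall the argument. We show by induction on $i$ that $H^*(\N^i)$ maps onto
$H^*(\N^i/\N^{i+1})$, so that $H^*(\N^{i+1})$ injects into $H^*(\N^i)$.
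For $i=0$, this is the surjectivity of $L^*\arrow H^*(Z,O)$. For $i>0$,
the group $H^*(\N^{i-1})$ is torsion-free by induction, and so
$p\colon H^*(\N^{i-1})\arrow H^*(\N^i)$ is injective. By (b) and Hodge
degeneration, $H^*(\N^i)$ maps onto $H^{*-i}(\Omega^i)$. By (a) and the Cartier
isomorphism, $\Omega^i[-i]$ is the cone of
$p\colon \N^{i-1}/\N^i\arrow\N^i/\N^{i+1}$. Together with the statement
for $i-1$, this gives the statement for $i$. Finally,
$H^j(\tau_{\leq i}\Omega^{\bullet})$ injects into $L^j/p$, by degeneration
of the conjugate spectral sequence. So (a) gives (\ref{nygaard}),
again by induction on $i$.

Put $\psi=p^{-n}\varphi$, a $\sigma$-linear bijection of $L^j[1/p]$.
Then $H^j(Z,\N^n)=L^j\cap\psi^{-1}L^j$. In the limit over $s$, the second map
in (c) induces on $H^j$ the map
$$\psi-1\colon L^j[1/p]/(L^j\cap\psi^{-1}L^j)\arrow L^j[1/p]/L^j.$$
Since $k$ is algebraically closed, $\psi-1$ is surjective on $L^j[1/p]$,
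by the Dieudonn\'e-Manin classification. Therefore
\begin{equation}
\label{kernel}
H^{j-n}_{\et}(Z,\nu_n)\cong
\{x\in L^j[1/p]:\psi(x)-x\in L^j\}/(L^j\cap\psi^{-1}L^j).
\end{equation}
For $j=n$, we have $\psi^{-1}=\Lambda^nV$, which preserves $L^n$.
The substitution $y=\psi(x)$ then gives the first formula of the lemma.

Now let $j=n+1$, and write $L=L^{n+1}$ and $T=T(Z)$. If $x$ and $\psi(x)-x$
are both in $L$, then $x\in L\cap\psi^{-1}L$. So the group (\ref{kernel})
injects into
$$L[1/p]/L=\Hom_W(\Lambda^{n+1}T,W[1/p]/W).$$
The class of $x\in L[1/p]$ is in the image if and only if $(\psi-1)(x+y)\in L$
for some $y\in L$, that is, if and only if
\begin{equation}
\label{lattice}
\psi(x)-x\in L+\psi L.
\end{equation}

The lattice dual to $L+\psi L$ consists of the elements $w\in\Lambda^{n+1}T$
such that $(\Lambda^{n+1}V)w$ is divisible by $p^n$. We claim that it is
spanned by the elements $u_0\wedge Fu_1\wedge\cdots\wedge Fu_n$ with
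$u_i\in T$. Since $pT\subset VT$, there are bases $e_i$ and $e_i'$ of $T$
with $Ve_i=p^{\epsilon_i}e_i'$ and $\epsilon_i\in\{0,1\}$. Then $FT$ has basis
$p^{1-\epsilon_i}e_i$. For a set $I$ of $n+1$ indices, let $e_I$ be the
corresponding wedge product, and let $z(I)$ be the number of $i\in I$ with
$\epsilon_i=0$. Both lattices in the claim have as a basis the elements
$p^{\max(z(I)-1,0)}e_I$, which proves the claim.

View $x$ as an alternating form on $T$ with values in $W[1/p]$. Since $VF=p$,
$$(\psi x)(u_0,Fu_1,\ldots,Fu_n)=p^{-n}\sigma x(Vu_0,pu_1,\ldots,pu_n)
=\sigma x(Vu_0,u_1,\ldots,u_n).$$
By the claim, (\ref{lattice}) says exactly that $x$ satisfies
(\ref{relation}) modulo $W$.
\end{proof}

\begin{proof}
(Theorem \ref{comm})
The last sentence of the theorem follows from the rest, by section
\ref{background}. So let $r=\infty$.

First suppose that $G$ is unipotent and $k$ is algebraically closed.
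By Raynaud's theorem, $G$ is a subgroup scheme of an abelian variety $A$
\cite[Th\'eor\`eme 3.1.1]{BBM}. Let $B=A/G$. There is an exact sequence
of Dieudonn\'e modules
$$0\arrow H^1_{\crys}(B/W)\arrow H^1_{\crys}(A/W)\arrow D(G)\arrow 0,$$
and so $M(G)=T(B)/T(A)$. The group $A$ acts transitively on $B$
with stabilizer $G$. Hence $BG=[B/A]$, and $B\arrow BG$ is a smooth covering
with \v{C}ech nerve $Z_i=A^i\times B$.

We show that the complex $H^0(Z_{\bullet},\nu_n)$ has no cohomology in positive
degrees. The isogeny $A^i\times A\arrow A^i\times B$ induces an injection
on $H^1_{\crys}$ with cokernel $D(G)$, on which $V$ is nilpotent. So it induces
an injection on $\Lambda^nH^1_{\crys}$ whose cokernel $C$ has finite length
and is killed by a power of $\Lambda^nV$. After tensoring with $\Q_p/\Z_p$,
we get a surjection with kernel $C$, and $1-\Lambda^nV$ is bijective on $C$.
By Lemma \ref{abelian},
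$$H^0(A^i\times B,\nu_n)\cong H^0(A^i\times A,\nu_n).$$
But $A^{\bullet}\times A$ is the \v{C}ech nerve of the morphism
$A\arrow\Spec k$, which has a section. So the complex is acyclic in positive
degrees.

By Theorem \ref{unipotent} and (\ref{descent}), it follows that
$\Inv_k^{n+1,n}(G)$ is the equalizer of the two maps
$H^1_{\et}(B,\nu_n)\arrow H^1_{\et}(A\times B,\nu_n)$. By Lemma \ref{abelian},
this is the group of forms $\lambda\in\Phi_n(T(B))$ such that
$$\lambda(a_0+b_0,\ldots,a_n+b_n)=\lambda(b_0,\ldots,b_n)$$
for all $a_i\in T(A)$ and $b_i\in T(B)$. These are the forms that factor
through $M(G)$. All invariants are normalized, since $H^{n+1,n}(k)=0$.
This proves the theorem in the first case.

Next, let $G$ be unipotent over any perfect field $k$. By Lemma \ref{acyclic},
$H^0(BG_{k_s},\nu_n)=K_n(k_s)$. Since $k$ has $p$-cohomological dimension
at most 1, the Hochschild-Serre spectral sequence gives an exact sequence
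$$0\arrow H^{n+1,n}(k)\arrow H^1(BG,\nu_n)\arrow
H^1(BG_{k_s},\nu_n)^{\Gal(k_s/k)}\arrow 0.$$
We can choose $A$ over $k$, and then the isomorphism just constructed over $k_s$
is Galois-equivariant. A form on $M(G)\otimes_W W(k_s)$ is Galois-invariant
if and only if its values on $M(G)$ lie in $W[1/p]/W$. The two sides
of (\ref{relation}) are linear in $u_0$ and $\sigma$-linear in the other
variables, and so that relation can be checked on $M(G)$. Thus the last
group in the exact sequence is $\Phi_n(M(G))$, and Theorem \ref{unipotent}
finishes this case.

Finally, let $k$ be algebraically closed and $G$ arbitrary. Then $G$
is the product of a unipotent group scheme and group schemes $\mu_q$,
for various powers $q$ of $p$. By Proposition \ref{mu} and induction on the
number of factors, it suffices to show that
$$\Phi_n(M\oplus M(\mu_q))\cong \Phi_n(M)\oplus\Phi_{n-1}(M)[q].$$
An alternating form $\lambda$ on $M\oplus (W/q)e$ amounts to its restriction
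$\lambda'$ to $M$, together with the form $\lambda''=\lambda(-,\ldots,-,e)$
in $n$ variables on $M$, which can be any alternating form killed by $q$.
We check (\ref{relation}) when each $u_i$ is in $M$ or is equal to $e$.
If no $u_i$ is $e$, it says that $\lambda'\in\Phi_n(M)$. If at least two
are $e$, both sides vanish. If only $u_i$ is $e$, with $i\geq 1$, it says
that $\lambda''\in\Phi_{n-1}(M)$. If only $u_0$ is $e$, it says that
$$\lambda''(Fu_1,\ldots,Fu_n)=p\,\sigma\lambda''(u_1,\ldots,u_n).$$
For $n\geq 1$, this follows from (\ref{relation}) for $\lambda''$, with $Fu_1$
as the first variable. For $n=0$, it says that the element $\lambda''$
of $W[1/p]/W$ satisfies $\lambda''=p\,\sigma\lambda''$, that is,
$\lambda''=0$. The theorem is proved.
\end{proof}

\begin{remark}
\label{affine}
Theorem \ref{comm} determines the invariants of every commutative affine
group scheme $G$ of finite type over an algebraically closed field. Indeed,
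$G^0_{\red}$ is the product of a torus, which is a direct factor of $G$,
and an iterated extension of copies of $G_a$ \cite[chapter IV]{DG}. Since
$H^1(E,G_m)$, $H^1(E,G_a)$, and $H^2(E,G_a)$ vanish, $G$ has the same torsors
over fields as the finite group scheme $G/G^0_{\red}$. The factor of order
prime to $p$ can be discarded: fix a torsor for the other factor over a field
$E$, and apply Theorem \ref{finite} over $E$.
\end{remark}

\begin{example}
Let $k$ be algebraically closed, and let $r=\infty$.

(1) For $G=(\alpha_p)^m$, both $F$ and $V$ are zero, and (\ref{relation})
is no condition when $n\geq 1$. So
$\Inv_k^{n+1,n}(G)\cong\Lambda^{n+1}(k^m)$ for $n\geq 1$. Thus a finite
group scheme can have infinitely many invariants over an algebraically
closed field, whereas a finite group cannot.

(2) Let $G$ be the $p^s$-torsion of a $p$-divisible group of height $n+1$
and dimension $n$. Then $M(G)=T/p^s$, where $T$ is free of rank $n+1$ and
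$\Lambda^{n+1}T$ has a generator $w$ with $(\Lambda^{n+1}V)w=p^nw$. Relation
(\ref{relation}) says that $\lambda(w)$ is fixed by $\sigma$. So
$\Inv_k^{n+1,n}(G)\cong\Z/p^s$. For $\Z/p\times(\mu_p)^n$, a generator
is the symbol $[a,b_1,\ldots,b_n\}$. The example shows that this symbol has
an analog for every Newton polygon of that height and dimension,
for instance for the $p$-torsion of a supersingular elliptic curve.
\end{example}

\section{Smooth groups over a perfect field}

For a smooth group over a perfect field, it is the \'etale terms
in Proposition \ref{sequence} that vanish, once the weight is at least 3.
The invariants are then given by a homotopy invariant theory.

\begin{theorem}
\label{smooth}
Let $G$ be a smooth affine group over a perfect field $k$
of characteristic $p$, and let $1\leq r\leq\infty$. The homomorphism
$$\theta\colon \Inv_k^{n+1,n}(G)\arrow A^2(BG,K_n)=H^{n+2}(BG,\Z/p^r(n))$$
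to the motivic cohomology of $BG$ is injective for $n=2$ and is an isomorphism
for $n\geq 3$.
\end{theorem}

\begin{proof}
The equality in the statement comes from the isomorphism
$\Z/p^r(n)\cong\nu_n[-n]$ in the Zariski topology \cite{GL}. By Proposition
\ref{sequence}, it suffices to show that $H^i(BG,\nu_n)=0$ for $i<n$.
The sheaf $W_r\Omega^n_{\log}$ is an iterated extension of copies
of $\Omega^n_{\log}$, and so we can assume that $r=1$.

For $G$ smooth with Lie algebra $\mathfrak{g}$, there is an isomorphism
$H^i(BG,\Omega^j)\cong H^{i-j}(G,S^j(\mathfrak{g}^*))$ \cite{TotaroHodge}.
In particular, $H^i(BG,\Omega^j)=0$ for $i<j$. Let $Z\Omega^j$ and $B\Omega^j$
be the sheaves of closed and of locally exact forms. Since $k$ is perfect,
absolute forms are the same as forms over $k$, and the Cartier operator $C$
gives exact sequences of \'etale sheaves
\begin{gather*}
0\arrow Z\Omega^j\arrow\Omega^j\xrightarrow{\ d\ } B\Omega^{j+1}\arrow 0,\\
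0\arrow B\Omega^j\arrow Z\Omega^j\xrightarrow{\ C\ }\Omega^j\arrow 0,\\
0\arrow \nu_n\arrow Z\Omega^n\xrightarrow{\ 1-C\ }\Omega^n\arrow 0.
\end{gather*}
We show by induction on $i$ that $H^i(BG,Z\Omega^j)$ and $H^i(BG,B\Omega^j)$
vanish for all $j>i$. The first sequence and the vanishing of
$H^{i-1}(BG,B\Omega^{j+1})$ give this for $Z\Omega^j$. The second sequence
then gives it for $B\Omega^j$. Now the third sequence shows that
$H^i(BG,\nu_n)=0$ for $i<n$.
\end{proof}

Since Milnor $K$-groups in characteristic $p$ have no $p$-torsion, the sequence
$$0\arrow K_*^M\otimes\Z_{(p)}\arrow K_*^M\otimes\Q\arrow
K_*^M\otimes\Q_p/\Z_p\arrow 0$$
is exact on fields. For $r=\infty$ and any $G$, it gives an exact sequence
\begin{equation}
\label{bockstein}
A^2(BG,K_3^M\otimes\Q)\arrow A^2(BG,K_3)\xrightarrow{\ \partial\ }
CH^3BG\otimes\Z_{(p)}\arrow CH^3BG\otimes\Q.
\end{equation}

\begin{corollary}
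\label{chow}
Let $G$ be a smooth affine group over a perfect field $k$
of characteristic $p$, and let $r=\infty$. Then $\partial\theta$ is an
isomorphism from $\Inv_k^{4,3}(G)$ to the $p$-primary torsion subgroup
of $CH^3BG$.
\end{corollary}

\begin{proof}
By Theorem \ref{smooth}, it suffices to show that the first map
in (\ref{bockstein}) is zero. Over some finite extension $k'$ of $k$,
the group $G^0$ has a split Borel subgroup $S$, with maximal torus $T$.
The morphism $\pi\colon U_{k'}/S\arrow U/G$ is smooth and projective, say
of relative dimension $d$. Let $h$ be the class of a relatively ample
line bundle. By the projection formula, $x\mapsto\pi_*(h^d\pi^*x)$
is multiplication by a positive integer. So every element
of $A^2(BG,K_3^M\otimes\Q)$ has the form $\pi_*(h^dy)$. The image of $y$ in
$$A^2(BS,K_3)=A^2(BT,K_3)=CH^2BT\otimes (k')^*\otimes\Q_p/\Z_p$$
is zero, because $(k')^*$ is $p$-divisible. Hence $\pi_*(h^dy)$ maps to zero
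in $A^2(BG,K_3)$.
\end{proof}

\section{An invariant that does not come from $BG$}

We end by showing that neither Theorem \ref{unipotent} nor the statement
about the abelianization in Theorem \ref{finite} extends to all finite
group schemes, even with $\Q_p/\Z_p$ coefficients.

Let $k$ be algebraically closed. Let $Y=(A^p)^3$, with coordinates divided
into three blocks of size $p$, and let $R=((G_m)^p)^3$ be the open torus in $Y$.
Let $T\subset R$ be the subtorus on which the product of the coordinates
in each block is 1. The group $\Z/p$ acts by permuting each block cyclically.
Put
$$N=T\rtimes\Z/p,\qquad G=T[p^2]\rtimes\Z/p\subset N.$$
For $p=2$, $G$ is $(\mu_4)^3\rtimes\Z/2$, with $\Z/2$ acting by inversion.

\begin{theorem}
\label{counter}
For every prime $p$, the finite group scheme $G$ has an invariant of order $p$
with values in $H^{4,3}$ which is not in the image
of $H^4_{\et}(BG,\Q_p/\Z_p(3))$. This invariant does not come from
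the abelianization of $G$.
\end{theorem}

\begin{proof}
An $N$-torsor over a field $E$ determines a $\Z/p$-Galois algebra $L$ over $E$.
The twist of $T$ by $L$ is the cube of the norm-one torus of $L/E$, whose
$H^1$ is $(E^*/N_{L/E}L^*)^3$. The automorphism group $\Z/p$ of $L$ acts
trivially on this set. So an $N$-torsor is given by $L$ together with three
elements $b_1,b_2,b_3$ of $E^*$ modulo norms. The class $[L]\in H^1(E,\Z/p)$
annihilates norms, by the projection formula. Hence
$$u=[L]\{b_1,b_2,b_3\}$$
is an invariant of $N$, killed by $p$. Consider the subgroup
$\Z/p\times(\mu_p)^3$ of $G$, with one copy of $\mu_p$ embedded diagonally
in each block. There $u$ restricts to the symbol $[a,b_1,b_2,b_3\}$,
which is nonzero by (\ref{rational}).

If $\tau$ generates $\Z/p$, then $1+\tau+\cdots+\tau^{p-1}$ acts trivially
on $T$. So $p$ is a multiple of $\tau-1$ in the image of $\Z[\tau]$ acting
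on $T$, and the commutator subgroup of $G$ contains $T[p]$. In particular,
it contains $(\mu_p)^3$. Since the symbol depends on the $b_i$,
the invariant $u|_G$ does not come from the abelianization.

Now view $u$ as an invariant with $\Q_p/\Z_p$ coefficients, and localize
all Chow groups at $p$. By Corollary \ref{chow}, $c=\partial\theta(u)$
is a nonzero torsion element of $CH^3BN$. All torsion in $CH^3BN$ is killed
by $p$, because $T$ has index $p$ in $N$ and $CH^*BT$ is torsion-free.
It follows that $c$ is not divisible by $p$.

For a smooth $N$-variety $Z$, write $CH^3_NZ=CH^3((Z\times U)/N)$. The group
$N$ acts linearly on $Y$. Let $Y'$ be another copy of $Y$, on which $\Z/p$ acts
as before and $t\in T$ acts by $t^p$, and let $R'\subset Y'$ be the open torus.
The map $f\colon Y\arrow Y'$ which raises each coordinate to the $p$th power
is flat and $N$-equivariant. By homotopy invariance, both $CH^3_NY'$ and
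$CH^3_NY$ are equal to $CH^3BN$, and $f^*$ is the identity.

We claim that $c$ has nonzero image in $CH^3_NR'$. If not, then $c\in CH^3_NY'$
is represented by a cycle supported on the coordinate hyperplanes. The inverse
image under $f\times 1$ of a subvariety of $Y'\times U$ contained
in the hyperplane $x_i=0$ is the product of a scheme with
$\Spec k[x_i]/(x_i^p)$. So all its multiplicities are divisible by $p$.
Multiplicities on $(Y\times U)/N$ can be computed on the smooth covering
$Y\times U$. Therefore $c=f^*c$ is divisible by $p$, a contradiction.

Define a morphism $R'\arrow T$ by sending each block $(x_1,\ldots,x_p)$ to
$$(x_1^p,\ldots,x_p^p)/(x_1\cdots x_p).$$
This is $N$-equivariant if $t\in T$ acts on the target by multiplication
by $t^{p^2}$. With that action, the target is $N/G$. So the map
$CH^3BN\arrow CH^3_NR'$ factors through $CH^3_N(N/G)=CH^3BG$. By the claim,
$c$ has nonzero image in $CH^3BG$. Hence $\theta(u|_G)\neq 0$.
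By Proposition \ref{sequence}, $u|_G$ is not in the image of
$H^1(BG,\nu_3)=H^4_{\et}(BG,\Q_p/\Z_p(3))$.
\end{proof}

\end{document}
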